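\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\title{Convergence of Bootstrap at Fixed $\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aikawa, Morita and Yoshimura found that the bootstrap for a charged particle on a circle reproduces the correlations among observables, but does not give $E(\theta)$ away from $\theta=0$ and $\pi$.
We ask whether the elementary inequalities $(p-n)(p-n-1)\ge0$, which hold for an integer momentum, are enough to repair this.
We prove that they are, for every $\theta$, every energy level, any number of coupled rotors and any trigonometric polynomial potential.
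The errors in energies and observables decrease factorially with the truncation level $K$.
For the cosine potential the error in $E(\theta)$ is at most $(K!)^{-4}e^{O(K)}$, and we prove a matching lower bound for $\theta\notin\pi\Z$.
For infinite rotor lattices in any dimension, we show that the bootstrap lower bounds converge to the vacuum energy density at each $\theta$.
\end{abstract}

\section{Introduction}

A $\theta$-term makes the Euclidean action complex, so Monte-Carlo sampling meets a sign problem.
The bootstrap method \cite{AK,Lin,HHK}, which has a precursor in the moment method of Ref.~\cite{HB}, involves no sampling.
It excludes the values of observables that contradict positivity and the equations of motion, and is therefore a candidate tool for such systems.

Aikawa, Morita and Yoshimura \cite{AMY} tested it on a particle on a circle,
\begin{align}
H(\theta)=\frac12\Big(p+\frac{\theta}{2\pi}\Big)^2+a(1-\cos x),\qquad x\sim x+2\pi .
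\label{cos}
\end{align}
They observed that the bootstrap does not see the periodicity of the wave function, so that it returns the spectra for all $\theta$ at once.
They could identify $E(\theta)$ only at $\theta=0$ and $\pi$, with the help of parity and of the solution at $a=0$.
The same gauge fixing problem appeared in Refs.~\cite{BH,TF}.

Several remedies are known for one degree of freedom.
Tchoumakov and Florens \cite{TF} estimated $\ev{e^{2\pi ip}}$ from a reconstructed momentum distribution, and Ref.~\cite{BBB} derived the dispersion relation of the Kronig--Penney model.
Huang and Li \cite{HL} obtained accurate dispersion relations for \eqref{cos} from translation operators and asymptotic matching, without positivity bounds.
Berenstein and Moitra \cite{BM} treated the bootstrap on a circle analytically and recovered the wave function from its solution.

Closest to our approach is Ref.~\cite[Sec.~5.4]{LYM}, where the spectrum of the electric field in lattice gauge theory supplies extra positivity constraints, as necessary conditions for a chosen sector.
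We use constraints of this type, based on
\begin{align}
(p-n)(p-n-1)\ge0\qquad (p,n\in\Z).
\label{basic}
\end{align}
This inequality is classical in the moment problem on the integers \cite{IKLS,IO} and for the number operator \cite{FS}, and we do not claim it as new.
Our question is whether such constraints are \emph{sufficient}, and how large the error is at a finite truncation.

The existing convergence theorems do not answer this.
The general theory \cite{PNA} and the rates of Ref.~\cite{ABRB} concern bounded operators.
Zhou and Keren \cite{ZK} proved that the eigenstate bootstrap converges for a class of confining polynomial potentials on $\mathbb R^d$, and that it need not be exact at any finite order.
There is no $\theta$ in their setting, and they leave quantitative error estimates open.

In this article we prove three results.
\begin{enumerate}
\item For any finite number of rotors and any $\theta$, the bootstrap with \eqref{basic} converges to the eigenvalues and eigenstates of $H(\theta)$, with an error that is factorially small in the level $K$ (Theorem~\ref{thm-main}). This includes the Schwinger model on a finite lattice.
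\item For the model \eqref{cos} with $a>0$ and $\theta\notin\pi\Z$, the error in the energy is $(K!)^{-4}$ up to exponential factors, both from above and from below (Theorem~\ref{thm-sharp}).
\item For infinite rotor lattices, the ground state bootstrap with \eqref{basic} converges to the vacuum energy density at every $\theta$ (Theorem~\ref{thm-lattice}).
\end{enumerate}
To our knowledge, no sharp convergence rate had been proved for the eigenstate bootstrap.
All our results are analytic.

Section~\ref{sec-model} defines the models and collects the facts we need about \eqref{cos}.
Section~\ref{sec-bootstrap} sets up the bootstrap and proves the theorems, and Section~\ref{sec-discussion} discusses their limits.
Appendix~\ref{app-a=0} illustrates the constraints at $a=0$.

\section{Analytic Properties of the Models}
\label{sec-model}

We consider $d$ rotors coupled to a $\nu$-dimensional internal space,
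\begin{align}
H(\theta)=T(p)+\sum_{|k|\le r}V_k\,e^{ik\cdot x},\qquad
T(p)=\frac12\sum_{i,j=1}^dG_{ij}(p_i+\alpha_i)(p_j+\alpha_j),\qquad \alpha=\frac{\theta}{2\pi}.
\label{H}
\end{align}
Here $\theta\in\mathbb R^d$, $r\ge1$, the matrix $G$ is real symmetric and positive definite, and the $V_k=V_{-k}^\dagger$ are $\nu\times\nu$ matrices.
For $k\in\Z^d$ we write $|k|=\max_j|k_j|$.
The model \eqref{cos} has $d=\nu=r=1$.

We take periodic wave functions.
The Hilbert space $\mathcal H$ then has the basis $|m,s\rangle$, with momentum $m\in\Z^d$ and $s=1,\dots,\nu$.
The spectrum of $H(\theta)$ is discrete, and its eigenfunctions are smooth.
By an \emph{operator} we mean a finite sum of terms $Me^{ik\cdot x}f(p)$, with $M$ a matrix and $f$ a polynomial.
Products are ordered by
\begin{align}
f(p)\,e^{ik\cdot x}=e^{ik\cdot x}f(p+k).
\label{comm}
\end{align}
For any $\kappa\in\mathbb R^d$, the substitution
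\begin{align}
p\to p+\kappa
\label{shift}
\end{align}
preserves \eqref{comm} and maps $H(\theta)$ to $H(\theta+2\pi\kappa)$.
So the operator algebra alone does not distinguish different values of $\theta$.
What distinguishes them is that $p$ has integer eigenvalues.

The following lemma is needed only for Theorem~\ref{thm-sharp}. Its first part is standard.

\begin{lemma}\label{lem-cos}
Consider \eqref{cos} with $a>0$. Let $\lambda(\theta)$ be its $n$-th eigenvalue and $\sum_j\psi_j|j\rangle$ a normalized eigenvector.
\begin{itemize}
\item[(a)] $\lambda(\theta)$ is non-degenerate and analytic, and $\lambda'(\theta)\ne0$ for $\theta\notin\pi\Z$.
\item[(b)] There are $J\ge1$ and $C$, locally uniform in $\theta$, such that $|\psi_j|\ge C^{-|j|}(|j|!)^{-2}$ for $|j|\ge J$.
\end{itemize}
\end{lemma}

\begin{proof}
The eigenvalue equation is
\begin{align}
\psi_{j-1}+\psi_{j+1}=b_j\psi_j,\qquad b_j=\frac{(j+\alpha)^2+2a-2\lambda}{a}.
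\label{rec}
\end{align}
The Wronskian of two normalizable solutions is constant and tends to zero at infinity, so they are proportional.
Thus $\lambda$ is non-degenerate, and $\lambda$ and $\psi$ can be taken analytic in $\theta$.
Floquet theory gives $F(\lambda(\theta))=2\cos\theta$, where the Hill discriminant $F$ is an entire function \cite[Sec.~XIII.16]{RS}.
Differentiating this relation proves (a).

Choose $J$ so that $b_j\ge3$ for $|j|\ge J$.
If $|\psi_{j+1}|>|\psi_j|$ for some $j\ge J$, then $|\psi_{j+2}|>2|\psi_{j+1}|$, and by induction $\psi$ is not normalizable.
Hence $|\psi_{j+1}|\le|\psi_j|$ for $j\ge J$.
In particular $\psi_J\neq0$, since two consecutive zeros would force $\psi=0$, and by continuity $|\psi_J|$ is locally bounded below.
For $j>J$, \eqref{rec} gives $|\psi_{j-1}|\le(b_j+1)|\psi_j|\le C'j^2|\psi_j|$.
Iteration proves (b) for $j\ge J$. The case $j\le-J$ is the same.
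\end{proof}

\section{Bootstrap Analysis}
\label{sec-bootstrap}

For a polynomial $f(p)$, let $\deg f$ be its largest degree in any single variable. Define
\begin{align}
\cO_K=\operatorname{span}\{Me^{im\cdot x}f(p):\ |m|\le K,\ \deg f\le2K\}.
\end{align}
A \emph{solution at level $K$ with energy $E\in\mathbb R$} is a linear functional $\ev{\,\cdot\,}$ on $\cO_{2K}$ that satisfies the following conditions.
\begin{itemize}
\item[(I)] $\ev1=1$, $\ev{A^\dagger}=\overline{\ev A}$, and $\ev{O^\dagger O}\ge0$ for $O\in\cO_K$.
\item[(II)] $\ev{A(H-E)}=0$ whenever $A(H-E)\in\cO_{2K}$.
\item[(III)] For $j=1,\dots,d$, all integers $-K\le n<K$, and all polynomials $q$ with $\deg q<2K$,
\[
\ev{(p_j-n)(p_j-n-1)\,q(p)^\dagger q(p)}\ge0 .
\]
\end{itemize}
We call $E$ \emph{allowed} if a solution exists. At fixed $E$ this is a semidefinite program.
Every eigenstate of $H(\theta)$ is a solution at every level, so every exclusion is rigorous.

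Conditions (I) and (II) are the bootstrap of Refs.~\cite{HHK,AMY}, with $K_x=K_p=2K$ in the notation of \cite{AMY}.
The substitution \eqref{shift} preserves $\cO_K$, so the energies allowed by these two conditions are exactly independent of $\theta$.
Condition (III) breaks this invariance, and it involves only moments that already occur in (I).
For the model \eqref{cos}, it adds $2K$ Hankel matrices of size $2K$.

\begin{theorem}\label{thm-main}
Fix a Hamiltonian \eqref{H}, a number $E_{\max}$, and a finite set of operators $A$.
There are constants $C$ and $K_0$ such that the following holds for every solution at level $K\ge K_0$ with $|E|\le E_{\max}$.
\begin{itemize}
\item[(i)] There are an eigenvalue $\lambda$ of $H(\theta)$ and a density matrix $\sigma$ on its eigenspace such that, for each $A$ in the set,
\begin{align}
|E-\lambda|\le\frac{C^K}{(K!)^{2/r}},\qquad |\ev A-\tr\sigma A|\le\frac{C^K}{(K!)^{2/r}} .
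\end{align}
\item[(ii)] If this eigenvalue is non-degenerate, then
\begin{align}
|E-\lambda|\le\frac{C^K}{(K!)^{4/r}} .
\end{align}
\end{itemize}
\end{theorem}

The proof has three steps.
We first show that a polynomial in $p$ that vanishes on a large box of integers is negligible in any solution (Sec.~\ref{sec-tail}).
Lagrange interpolation polynomials then act as projectors on integer momenta, and they turn a solution into a true state (Sec.~\ref{sec-state}).
Finally, we show that the error in the energy is of second order (Sec.~\ref{sec-second}).

We use the following notation. We put
\[
\delta=(K!)^{-2/r}.
\]
We write $X\lesssim Y$ if $X\le C^KY$ for all large $K$, uniformly in the solution, in $|E|\le E_{\max}$ and in all indices.
Powers of $K$, and sums over polynomially many terms, are thus absorbed.
By (I), $\|O\|=\ev{O^\dagger O}^{1/2}$ is a seminorm on $\cO_K$ that obeys the Cauchy--Schwarz inequality.
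Within $\cO_K$, it is unchanged by left multiplication with $e^{ik\cdot x}$.
Left multiplication with a matrix $M$ increases it at most by the matrix norm $\|M\|_{\rm op}$, because $\|M\|_{\rm op}^2-M^\dagger M$ is a Hermitian square.

\subsection{Suppression of large momenta}
\label{sec-tail}

Let $w_0=1$ and, for $n\ge1$,
\begin{align}
w_n(t)=\prod_{m\in\Z,\ |m|<n}\frac{t-m}{K}.
\end{align}
If $t$ is an integer and $w_n(t)\ne0$, then $|t|\ge n$.
The first lemma shows that (III) captures this fact with no loss in degree.

\begin{lemma}\label{lem-gap}
Let $1\le n\le K$ and $f=q(p)\,w_n(p_j)$ with $\deg f<2K$. Then $\|p_jf\|\ge n\|f\|$.
\end{lemma}

\begin{proof}
For $-n\le m<n$, the quotient
\[
\omega_m(t)=\frac{(t^2-n^2)\,w_n(t)}{(t-m)(t-m-1)}
\]
is a polynomial of the same degree as $w_n$. The telescoping sum
\[
\sum_{m=-n}^{n-1}\frac1{(t-m)(t-m-1)}=\frac1{t-n}-\frac1{t+n}=\frac{2n}{t^2-n^2}
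\]
gives the identity
\begin{align}
2n\,(t^2-n^2)\,w_n(t)^2=\sum_{m=-n}^{n-1}(t-m)(t-m-1)\,\omega_m(t)^2 .
\label{telescope}
\end{align}
Set $t=p_j$ and multiply by $q^\dagger q$.
Each term on the right then has a non-negative expectation value by (III).
\end{proof}

The Schr\"odinger equation gives a bound in the opposite direction.
We call $\gamma_1+\dots+\gamma_d$ the order of a multi-index $\gamma$.

\begin{lemma}\label{lem-ell}
Let $K\ge r$ and $\deg f\le2K-2$, and let $\gamma$ have order at most two. Then
\begin{align}
\|p^\gamma f\|\le C_1\max_{|k|\le r}\|f(p+k)\| ,
\end{align}
where $C_1$ depends only on $H$ and $E_{\max}$.
\end{lemma}

\begin{proof}
The operator $f(H-E)=(T-E)f+\sum_kV_ke^{ik\cdot x}f(p+k)$ lies in $\cO_K$, and its seminorm vanishes by (II).
Hence $\|(1+2T)f\|$ is at most a constant times $\max_k\|f(p+k)\|$.
With $y=G^{1/2}(p+\alpha)$ we have $2T=\sum_iy_i^2$, so
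\[
\|(1+2T)f\|^2=\|f\|^2+2\sum_i\|y_if\|^2+\sum_{i,j}\|y_iy_jf\|^2 .
\]
The claim follows, since $p^\gamma$ is a fixed linear combination of $1$, $y_i$ and $y_iy_j$.
\end{proof}

To combine the two lemmas, put $z=p/K$, and for $f=\sum_\beta f_\beta z^\beta$ define $|f|_K=\sum_\beta|f_\beta|$.
This norm is submultiplicative, and it does not increase when some $p_j$ is replaced by a number in $[-K,K]$.
For $\deg f\le2K$,
\begin{align}
|f(p+k)|_K\le(1+|k|/K)^{2Kd}\,|f|_K\le e^{2d|k|}\,|f|_K .
\label{shiftnorm}
\end{align}
For $N\le K$, let $B_N=\{m\in\Z^d:|m|<N\}$. The Lagrange polynomials of this box are
\begin{align}
\ell_m(p)=\prod_{j=1}^d\ \prod_{|n|<N,\ n\ne m_j}\frac{p_j-n}{m_j-n},\qquad m\in B_N .
\label{lagrange}
\end{align}
They sum to $1$, and on $B_N$ the polynomial $\ell_m$ is the indicator function of the point $m$.
The $j$-th factor in \eqref{lagrange} has $|\cdot|_K$ norm at most
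\begin{align}
\frac{(2K)^{2N-2}}{(N-1-m_j)!\,(N-1+m_j)!}\le\frac{(4K)^{2N-2}}{(2N-2)!}\le e^{4K}.
\label{lagnorm}
\end{align}

\begin{lemma}\label{lem-box}
Fix an integer $c\ge1$. Let $K$ be large and $\deg f\le2K-2$. Then $\|f\|\le|f|_K$.
If $f$ vanishes on $B_{K-c}$, then $\|f\|\lesssim\delta\,|f|_K$.
\end{lemma}

\begin{proof}
For $0\le n<K$, let $X_n$ be the maximum of $\|z^\beta w_n(p_j)\|$ over all $j$ and $\beta$ with $\deg(z^\beta w_n(p_j))\le2K-2$. Then
\begin{align}
\|q\,w_n(p_j)\|\le X_n|q|_K\qquad\text{if }\deg(q\,w_n(p_j))\le2K-2 .
\label{Xdef}
\end{align}

\emph{Initial values.}
For $\beta\neq0$, write $z^\beta=K^{-1}p_iz^{\beta'}$.
Lemma~\ref{lem-ell} and \eqref{shiftnorm} give $\|z^\beta\|\le K^{-1}C_1e^{2dr}X_0$, which is less than $X_0$ for large $K$.
So the maximum is attained at $\beta=0$, and $X_0=1$.
This proves the first claim. It also gives $X_n\le4^r$ for $n<r$.

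\emph{Recursion.}
Let $r\le n<K$. For each $\beta$ in the definition of $X_n$, there are $\gamma$ of order two and $g=z^{\beta'}w_n(p_j)$ with $\deg g\le 2K-2$ such that
\[
\|z^\beta w_n(p_j)\|\le(K/n)^2\,\|z^\gamma g\|=n^{-2}\|p^\gamma g\| .
\]
Indeed, if $\beta$ has order at least two, split $\beta=\gamma+\beta'$.
Otherwise take $\beta'=0$ and apply Lemma~\ref{lem-gap} once or twice.

For $|k|\le r$, the polynomial $w_n(p_j+k_j)$ is $w_{n-r}(p_j)$ times at most $2r$ factors $(p_j-m)/K$ with $|m|\le2K$.
So $g(p+k)=q\,w_{n-r}(p_j)$ with $|q|_K\le3^{2r}e^{2dr}$.
Lemma~\ref{lem-ell} and \eqref{Xdef} now give
\begin{align}
X_n\le\frac{C_2}{n^2}\,X_{n-r},\qquad C_2=3^{2r}e^{2dr}C_1 .
\label{Xrec}
\end{align}
Put $N=K-c$ and $u=\lfloor N/r\rfloor$. We iterate $u$ times and use $N-ir\ge u-i$. By Stirling's formula,
\begin{align}
X_N\le4^r\,C_2^{\,u}\,(u!)^{-2}\lesssim\delta .
\label{XN}
\end{align}

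\emph{Division.}
Let $\mathcal I_j$ denote interpolation in the variable $p_j$ at the integers of modulus less than $N$.
It keeps the degree at most $2K-2$, and $|\mathcal I_jf|_K\lesssim|f|_K$ by \eqref{lagnorm}.
If $f$ vanishes on $B_N$, then $\mathcal I_1\cdots\mathcal I_df=0$. Therefore
\[
f=\sum_{j=1}^df_j,\qquad f_j=(1-\mathcal I_j)\,\mathcal I_1\cdots\mathcal I_{j-1}f=q_j\,w_N(p_j),
\]
with polynomials $q_j$, and $|f_j|_K\lesssim|f|_K$.
On the complex torus $|z_1|=\dots=|z_d|=2$, we have $|w_N|\ge1$ and $|f_j|\le2^{2Kd}|f_j|_K$.
Cauchy's estimates for the coefficients of $q_j$ give $|q_j|_K\le2^d\,2^{2Kd}|f_j|_K$.
The second claim follows from \eqref{Xdef} and \eqref{XN}.
\end{proof}

\subsection{Reconstruction of the state}
\label{sec-state}

Add $1$ and $H$ to the given set of operators.
Choose $c\ge2$ so that each operator in the set is a sum of terms
\begin{align}
Me^{ik\cdot x}h(p),\qquad |k|\le c,\quad\deg h\le c .
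\label{term}
\end{align}
Take $N=K-c$ in \eqref{lagrange}, and set $\ell_m=0$ for $m\notin B_N$.
With the $\nu\times\nu$ matrix units $\tau_s=|1\rangle\langle s|$, define
\begin{align}
v_{m,s}=\tau_s\,e^{-im\cdot x}\,\ell_m(p),\qquad
\Psi_A=\sum_{m,s}|m,s\rangle\otimes v_{m,s}A,\qquad\Psi=\Psi_1 .
\end{align}
We regard $\Psi_A$ as a vector in $\mathcal H\otimes\mathcal K$, where the finite-dimensional Hilbert space $\mathcal K$ is $\cO_K$ modulo the elements of zero seminorm.
We write $(\cdot\,,\cdot)$ for the inner product on $\mathcal H\otimes\mathcal K$, and $A\Psi$ for the usual action of $A$ on the factor $\mathcal H$.

\begin{lemma}\label{lem-state}
For each $A$ in the set, $\|\Psi_A-A\Psi\|\lesssim\delta$ and $|\ev A-(\Psi,A\Psi)|\lesssim\delta$.
\end{lemma}

\begin{proof}
It suffices to treat one term \eqref{term}.
By \eqref{comm}, the $(m,s)$ component of $\Psi_A-A\Psi$ is $\tau_sMe^{-i(m-k)\cdot x}R_m$, where
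\begin{align}
R_m=h(p)\,\ell_m(p+k)-h(m-k)\,\ell_{m-k}(p).
\label{R}
\end{align}
This is zero unless $|m-k|<K$.
We have $\deg R_m\le2K-2$, and $|R_m|_K\lesssim1$ by \eqref{shiftnorm} and \eqref{lagnorm}.
If $n\in B_{N-c}$, then both $n$ and $n+k$ lie in $B_N$, so $R_m(n)=0$.
Lemma~\ref{lem-box} gives $\|R_m\|\lesssim\delta$, which proves the first bound.

The same lemma gives
\begin{align}
\|(p_j-m_j)\ell_m\|\lesssim\delta,\qquad\|\ell_mA\|\lesssim1 .
\label{proj}
\end{align}
Now $(\Psi,\Psi_A)=\sum_m\ev{\ell_m^2A}$, whereas $\ev A=\sum_{m,n}\ev{\ell_m\ell_nA}$.
For $m\ne n$, choose $j$ with $m_j\ne n_j$ and write
\[
(n_j-m_j)\ev{\ell_m\ell_nA}=\ev{(p_j-m_j)\ell_m\cdot\ell_nA}-\ev{(p_j-n_j)\ell_n\cdot\ell_mA}.
\]
By Cauchy--Schwarz and \eqref{proj}, $|\ev{\ell_m\ell_nA}|\lesssim\delta$.
Hence $|\ev A-(\Psi,\Psi_A)|\lesssim\delta$.
The case $A=1$ gives $\big|\|\Psi\|^2-1\big|\lesssim\delta$, and the second bound then follows from the first.
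\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
By (II), each $v_{m,s}(H-E)$ has zero seminorm, so $\Psi_{H-E}=0$.
Lemma~\ref{lem-state} then gives $\|(H-E)\Psi\|\lesssim\delta$.
Since $\|\Psi\|\to1$, the eigenvalue $\lambda$ nearest to $E$ satisfies $|E-\lambda|\lesssim\delta$.

Let $P$ be the projector on its eigenspace.
Only finitely many $\lambda$ can occur for $|E|\le E_{\max}$, so for large $K$ the other eigenvalues stay a fixed distance away from $E$. Thus
\begin{align}
\|(H-E)\Psi\|\lesssim\delta,\qquad\|(1-P)\Psi\|\lesssim\delta .
\label{residual}
\end{align}
Let $\sigma$ be the reduced density matrix on $\mathcal H$ of the vector $P\Psi/\|P\Psi\|$. We have
\[
(\Psi,A\Psi)-\|P\Psi\|^2\tr\sigma A=\big((1-P)\Psi,A\Psi\big)+\big(A^\dagger P\Psi,(1-P)\Psi\big).
\]
Here $\|A\Psi\|\lesssim1$, because $\Psi$ contains only momenta $|m|<K$.
Also $A^\dagger P$ is bounded, because the eigenfunctions are smooth.
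So the right side is $\lesssim\delta$ in modulus.
Since $\big|\|P\Psi\|^2-1\big|\lesssim\delta$, Lemma~\ref{lem-state} completes the proof.
\end{proof}

\paragraph{The Schwinger model.}
With staggered fermions on a periodic lattice of $d$ links, the Schwinger model with a $\theta$-term has the form \eqref{H}.
The $p_j$ are the electric fields, $r=1$, and the internal space is the fermionic Fock space.
The Gauss law generators $\Gamma_j$ commute with $H$ and with each other, and have integer spectra.
Add the linear constraint $\ev A=0$ for $A=\sum_j\Gamma_j^2$.
Theorem~\ref{thm-main}(i) gives $\tr\sigma A<1$ for large $K$, so the eigenspace of $\lambda$ contains a vector annihilated by all the $\Gamma_j$.
The allowed energies therefore converge, at the same rate, to the gauge invariant spectrum at the given $\theta$.

\subsection{Non-degenerate levels}
\label{sec-second}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
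We have
\[
(\Psi,(H-E)\Psi)=(\lambda-E)\|P\Psi\|^2+\big((1-P)\Psi,(H-E)\Psi\big),
\]
and the last term is $\lesssim\delta^2$ in modulus by \eqref{residual}.
Because $\Psi_{H-E}=0$, the left side equals $-(\Psi,\Psi_H-H\Psi)$.
For a term $A$ of $H$ of the form \eqref{term},
\begin{align}
(\Psi,\Psi_A-A\Psi)=\sum_{m\in B_N}S_m,\qquad S_m=\ev{\ell_m\,Me^{ik\cdot x}R_m}.
\end{align}
It therefore suffices to prove $|S_m|\lesssim\delta^2$.

\emph{Step 1.}
Write $\mu=(m,s)$ with $m\in B_N$. We claim that
\begin{align}
|\ev{v_\mu^\dagger\,p_j\,v_{\mu'}}|\lesssim\delta^2\qquad\text{for all }\mu,\mu',j .
\label{second}
\end{align}
Let $\psi$ be the normalized eigenvector, and define the operator $\xi=\sum_\mu\bar\psi_\mu v_\mu$.
Then $P\Psi=\psi\otimes\xi$, so $\|v_\mu-\psi_\mu\xi\|\lesssim\delta$ by \eqref{residual}.
Since $p_jv_{m,s}=\tau_se^{-im\cdot x}(p_j-m_j)\ell_m$, \eqref{proj} gives $\|p_jv_\mu\|\lesssim\delta$ and $\|p_j\xi\|\lesssim\delta$.
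Hence both terms on the right of
\begin{align}
\ev{v_\mu^\dagger p_jv_{\mu'}}-\bar\psi_\mu\psi_{\mu'}\ev{\xi^\dagger p_j\xi}
=\ev{(v_\mu-\psi_\mu\xi)^\dagger p_jv_{\mu'}}+\bar\psi_\mu\ev{(p_j\xi)^\dagger(v_{\mu'}-\psi_{\mu'}\xi)}
\label{rankone}
\end{align}
are $\lesssim\delta^2$ in modulus.
On the other hand, (III) with $q=\ell_m$ and $n=m_j-1,\,m_j$ gives $|\ev{(p_j-m_j)\ell_m^2}|\le\ev{(p_j-m_j)^2\ell_m^2}$. Therefore
\[
\Big|\sum_\mu\ev{v_\mu^\dagger p_jv_\mu}\Big|=\Big|\sum_m\ev{(p_j-m_j)\ell_m^2}\Big|\le\sum_m\|(p_j-m_j)\ell_m\|^2\lesssim\delta^2 .
\]
Sum \eqref{rankone} over $\mu=\mu'$.
Since $\sum_\mu|\psi_\mu|^2\to1$, we find $|\ev{\xi^\dagger p_j\xi}|\lesssim\delta^2$.
Inserting this in \eqref{rankone} proves \eqref{second}.

\emph{Step 2.}
Put $m'=m-k$, and suppose $m'\notin B_{N-c}$.
Then $m\notin B_{N-2c}$, so $\ell_m$ vanishes on $B_{N-2c}$.
Lemma~\ref{lem-box} gives $\|\ell_m\|\lesssim\delta$.
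Together with $\|R_m\|\lesssim\delta$, this gives $|S_m|\lesssim\delta^2$.

\emph{Step 3.}
Suppose $m'\in B_{N-c}$, and let $\tilde\ell$ be the Lagrange polynomial of the point $m'$ for the smaller box $B_{N-c}$.
Each of $\ell_m(p+k)$ and $\ell_{m'}(p)$ equals $\tilde\ell$ times $2cd$ factors $(p_j-n)/(m'_j-n)$, with integers $n\ne m'_j$ and $|n|\le K$.
So \eqref{R} reads $R_m=g\,\tilde\ell$, where $g(m')=0$, $\deg g\le3c$, and the coefficients of $g$ are bounded by a power of $K$.
Expanding around $m'$, we write $g=\sum_j(p_j-m_j')g_j$, with bounds of the same kind on the $g_j$.

The polynomial $F_j=g_j\tilde\ell-g_j(m')\ell_{m'}$ vanishes on $B_{N-c}$.
It has $\deg F_j\le2K-2$ and $|F_j|_K\lesssim1$, so $\|F_j\|\lesssim\delta$.
Using $e^{ik\cdot x}(p_j-m'_j)=(p_j-m_j)e^{ik\cdot x}$, we obtain
\[
S_m=\sum_j\ev{(p_j-m_j)\ell_m\,Me^{ik\cdot x}F_j}+\sum_{j,s,s'}g_j(m')\,M_{ss'}\,\ev{v_{m,s}^\dagger\,p_j\,v_{m',s'}} .
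\]
The first sum is $\lesssim\delta^2$ in modulus by Cauchy--Schwarz and \eqref{proj}, and the second by \eqref{second}.
\end{proof}

\subsection{The exact rate for the cosine potential}

For the model \eqref{cos}, the exponent in Theorem~\ref{thm-main}(ii) cannot be improved.
The obstruction comes from the states with twisted periodicity identified in Ref.~\cite{AMY}, which survive (III) when the twist is small enough.

\begin{theorem}\label{thm-sharp}
Consider \eqref{cos} with $a>0$.
Fix a compact interval that contains the eigenvalue $\lambda(\theta)$ in its interior and contains no other eigenvalue.
Let $\Delta_K$ be the supremum of $|E-\lambda(\theta)|$ over the energies in this interval that are allowed at level $K$.
If $\theta\notin\pi\Z$, there is a constant $C$ such that
\begin{align}
\frac{C^{-K}}{(K!)^4}\le\Delta_K\le\frac{C^K}{(K!)^4}
\end{align}
for all large $K$. The upper bound also holds for $\theta\in\pi\Z$.
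\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm-main}(ii) and Lemma~\ref{lem-cos}(a).

For the lower bound, take a small $\kappa\in(0,\frac12]$.
Let $\psi$ be the normalized eigenvector of $H(\theta+2\pi\kappa)$ with eigenvalue $E=\lambda(\theta+2\pi\kappa)$, and define
\[
\ev{e^{imx}f(p)}:=\langle\psi|e^{imx}f(p+\kappa)|\psi\rangle .
\]
By \eqref{shift}, this functional satisfies (I) and (II) for $H(\theta)$.
After shifting the argument of $q$, condition (III) becomes
\begin{align}
\sum_{j\in\Z}(j+\kappa-n)(j+\kappa-n-1)\,|\psi_j|^2\,|q(j)|^2\ge0 .
\label{twist}
\end{align}
The quadratic factor is at least $-\kappa$ for $j=n$, is positive for $j=n+1$, and is at least $3/4$ for all other $j$.

Take $J$ from Lemma~\ref{lem-cos}(b), and let $K\ge J$.
Choose a set $S$ of $2K$ integers with $J\le|j|\le J+K$ that avoids $n$ and $n+1$.
Since $\deg q<2K$,
\[
q(n)=\sum_{j\in S}L_j\,q(j),\qquad L_j=\prod_{i\in S,\ i\neq j}\frac{n-i}{j-i}.
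\]
If $u$ elements of $S$ lie below $j$, the denominator has modulus at least $u!\,(2K-1-u)!\ge2^{1-2K}(2K-1)!$.
Each factor of the numerator has modulus at most $3K$.
Hence $|L_j|\le(6K)^{2K-1}/(2K-1)!\le e^{6K}$.
Lemma~\ref{lem-cos}(b) gives $|\psi_j|^{-2}\lesssim(K!)^4$ on $S$, uniformly for small $\kappa$.
By Cauchy--Schwarz, for some constant $C_3$,
\[
|\psi_n|^2|q(n)|^2\le|q(n)|^2\le C_3^K(K!)^4\sum_{j\in S}|\psi_j|^2|q(j)|^2 .
\]
So \eqref{twist} holds for $\kappa=\frac34C_3^{-K}(K!)^{-4}$, and the energy $\lambda(\theta+2\pi\kappa)$ is allowed.
As $\lambda'(\theta)\ne0$, this proves the lower bound.
\end{proof}

\subsection{Infinite lattices}

We now place a rotor at each site of $\Z^D$ and take
\begin{align}
H=\sum_{i\in\Z^D}H_i,\qquad H_i=\frac12\Big(p_i+\frac\theta{2\pi}\Big)^2+W_i(x).
\label{lattice}
\end{align}
The $W_i$ are the translates of a real trigonometric polynomial in finitely many angles, of degree at most $r$ in each.
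An example is an array of copies of \eqref{cos} coupled by $\cos(x_i-x_j)$ on the bonds.

For a finite cube $\Lambda$, let $H_\Lambda$ be the sum of the kinetic and potential terms supported in $\Lambda$, and let $E_\Lambda$ be its lowest eigenvalue.
The vacuum energy density is $\varepsilon(\theta)=\lim E_\Lambda/|\Lambda|$.
Since the interactions are bounded and of finite range, this limit exists and is the same for periodic boxes.

At level $K$ we impose (I) and (III) for the rotors with $|i|\le K$.
We replace (II) by the ground state condition used for spin systems in Refs.~\cite{FFS,AKGVN}:
\begin{itemize}
\item[(II$'$)] $\ev{O^\dagger[H,O]}\ge0$ for $O\in\cO_K$.
\end{itemize}
Only finitely many moments occur in these conditions, and we equate those related by a translation.
Let $\varepsilon_K(\theta)$ be the infimum of $\ev{H_0}$ in the resulting semidefinite program.

\begin{theorem}\label{thm-lattice}
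For every $\theta$, we have $\varepsilon_K(\theta)\le\varepsilon(\theta)$ and $\lim_{K\to\infty}\varepsilon_K(\theta)=\varepsilon(\theta)$.
Without (III), the bound is independent of $\theta$ at every level.
\end{theorem}

\begin{proof}
The last statement follows from \eqref{shift}.
A ground state of a sufficiently large periodic box, averaged over translations, satisfies all the conditions at level $K$.
Letting the box grow gives $\varepsilon_K\le\varepsilon$.

For the converse, fix a cube $\Lambda$ with $d$ sites and let $K$ be large.
We need a substitute for Lemma~\ref{lem-ell}.
Let $f$ be a polynomial in the momenta of $\Lambda$ with $\deg f\le2K-2$, and let $W$ be the sum of the $W_i$ that involve a site of $\Lambda$.
For $j\in\Lambda$ and $O=e^{\mp ix_j}f$,
\[
O^\dagger[H,O]=\Big(\frac12\mp\Big(p_j+\frac{\theta}{2\pi}\Big)\Big)f^\dagger f+f^\dagger[W,f].
\]
The last term is a fixed linear combination of the operators $f^\dagger e^{ik\cdot x}\big(f(p)-f(p+k)\big)$ with $|k|\le r$.
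Thus (II$'$) for both signs, with Cauchy--Schwarz, gives
\[
|\ev{p_jf^\dagger f}|\le C_\Lambda\max_{|k|\le r}\|f(p+k)\|^2 .
\]
Apply this to $f_\pm=(1\pm z_j)g$, and use $\ev{p_jf_+^\dagger f_+}-\ev{p_jf_-^\dagger f_-}=4K\|z_jg\|^2$.
Whenever $\deg(z_jg)\le2K-2$, we obtain
\begin{align}
\|z_jg\|\le\Big(\frac{C_\Lambda}{2K}\Big)^{1/2}\max_{|k|\le r,\ \pm}\|f_\pm(p+k)\| .
\label{ell2}
\end{align}

We now repeat the proof of Lemma~\ref{lem-box} for the rotors in $\Lambda$, with \eqref{ell2} in place of Lemma~\ref{lem-ell}.
For $\beta\ne0$ we split off one factor $z_i$, and get $\|z^\beta\|\le O(K^{-1/2})X_0$. So again $X_0=1$.
In the recursion we split off one factor $z_i$ if $\beta\neq0$.
If $\beta=0$, Lemma~\ref{lem-gap} supplies a factor $z_j$ at the cost $K/n$, and $\deg(z_jw_n)=2n\le2K-2$.
In both cases $f_\pm$ is divisible by $w_n(p_j)$, so $f_\pm(p+k)=q\,w_{n-r}(p_j)$ with $|q|_K\le2\cdot3^{2r}e^{2dr}$.
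Equations \eqref{Xrec} and \eqref{XN} become
\[
X_n\le\frac{C_\Lambda'K^{1/2}}{n}X_{n-r},\qquad
X_N\le4^r\,\frac{(C_\Lambda'K^{1/2})^u}{u!}\lesssim(K!)^{-1/(2r)} .
\]
The division step is unchanged.
Hence Lemma~\ref{lem-box} holds with $\delta=(K!)^{-1/(2r)}$.
So does Lemma~\ref{lem-state}, whose proof uses only (I) and Lemma~\ref{lem-box}.

Taking $A=H_\Lambda$ and $A=1$ there, we find, uniformly over all solutions,
\[
\ev{H_\Lambda}=(\Psi,H_\Lambda\Psi)+o(1)\ge E_\Lambda-o(1)\qquad(K\to\infty).
\]
Translation invariance and $|\ev{e^{ik\cdot x}}|\le1$ give $|\Lambda|\ev{H_0}\ge\ev{H_\Lambda}-C_4|\partial\Lambda|$, with $C_4$ independent of $\Lambda$ and $K$. Therefore
\[
\liminf_{K\to\infty}\varepsilon_K(\theta)\ge\frac{E_\Lambda-C_4|\partial\Lambda|}{|\Lambda|}.
\]
Letting $\Lambda$ grow completes the proof.
\end{proof}

\section{Discussions}
\label{sec-discussion}

We have shown that the gauge fixing problem of Ref.~\cite{AMY} can be removed within the operator basis used there.
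Once (III) is imposed, each allowed band of the model \eqref{cos} shrinks to the eigenvalue at the chosen $\theta$.
The spurious interior of the regions in the $(\ev{\dot x},E)$ plane also disappears, by Theorem~\ref{thm-main}(i) with $A=p+\theta/2\pi$.
Neither parity nor a solvable limit is needed.

The proof uses no differential equation in a single variable, which is why it extends to many rotors.
Its main ingredient is the identity \eqref{telescope}.
It combines the constraints between neighbouring integers into a lower bound on $|p|$, which the kinetic energy then turns into factorial suppression.

The results have several limits.
We have not optimized $C$ and $K_0$, and our estimates for them grow with the number of rotors.
For this reason Theorem~\ref{thm-lattice} states no rate.
Our upper bounds on the error carry over to any bootstrap that contains (I)--(III), but the lower bound in Theorem~\ref{thm-sharp} is specific to these conditions.
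We do not know whether the exponent $4/r$ also holds for degenerate levels.

Finally, the operators $e^{\mp ix_j}f$ in the proof of Theorem~\ref{thm-lattice} would not preserve a Gauss law, so gauge theories are covered only on finite lattices.
A gauge invariant version of \eqref{ell2} would be a natural next step.
The $\theta$-term of QCD remains outside the scope of these theorems.

\appendix

\section{Exact result at $a=0$}
\label{app-a=0}

At $a=0$, the bootstrap for \eqref{cos} is exact at a finite level, and the role of (III) is easy to see.
We have $E=\ev H\ge0$. Put $p_\pm=-\alpha\pm\sqrt{2E}$, and let $K\ge\max(1,|p_+|,|p_-|)$.

Suppose $E>0$. By (II), the expectation value of a multiple of $(p-p_+)(p-p_-)$ vanishes. So for $\deg f\le4$,
\[
\ev{f(p)}=u_+f(p_+)+u_-f(p_-),\qquad u_++u_-=1 .
\]
Condition (I) with $O=p-p_\mp$ gives $u_\pm\ge0$, and places no restriction on $E$.

Now suppose that $u_+>0$ and that $n<p_+<n+1$ for an integer $n$. For $q=p-p_-$, the left side of (III) is
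\[
u_+(p_+-n)(p_+-n-1)(p_+-p_-)^2<0 .
\]
Hence $u_+>0$ forces $p_+\in\Z$, and likewise $u_->0$ forces $p_-\in\Z$.
If $E=0$, then $\|p+\alpha\|=0$, and (III) with $q=1$ forces $\alpha\in\Z$.
In all cases
\[
E=\frac12\Big(m+\frac\theta{2\pi}\Big)^2,\qquad m\in\Z ,
\]
which is the exact spectrum.

\end{document}
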